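\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Hyp}{Hypothesis}
\renewcommand{\theHyp}{\Roman{Hyp}}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Emp}{\widetilde{\mathbb{P}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Perm}{\mathrm{ConfPerm}}
\newcommand{\Proj}{\mathrm{Proj}}
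\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\din}{\partial^{\mathrm{in}}}
\newcommand{\dout}{\partial^{\mathrm{out}}}

\title{Thermodynamic Limit and DLR Equations for the Superstable Bose Gas:
a Short Proof by Comparison with a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellot, Dereudre and Ma\"ida showed that the superstable Bose gas, seen as a
random set of Brownian bridges, has a thermodynamic limit in every dimension,
at every temperature and every chemical potential, and that for finite range
interactions this limit solves DLR equations. We give a short, self-contained
proof of both theorems under their original hypotheses. The gas is compared
with a random graph whose vertices are Poisson points and whose edges are
Brownian bridges. A single entropy bound then gives compactness and all the
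moment estimates. Convergence is obtained for a larger class of observables
than before.
\end{abstract}

\tableofcontents

\section{Introduction and Results}

The Feynman--Kac representation, developed by Feynman \cite{Fey53} and Ginibre
\cite{Gin70}, turns a gas of bosons into a classical random object. At inverse
temperature $\beta>0$ and chemical potential $\mu\in\RR$, a configuration in a
box consists of points $x_1,\dots,x_N$, a permutation $\sigma$, and a Brownian
bridge $w_i$ from each $x_i$ to $x_{\sigma(i)}$. For an interaction $U$, its
weight is
\[
\frac{e^{\beta\mu N}}{N!}\,
\exp\Big(-\int_0^\beta U\big(\{w_1(s),\dots,w_N(s)\}\big)\,\dd s\Big).
\]
Long cycles of $\sigma$ are expected to accompany Bose--Einstein condensation.
For the free gas this picture is established, see
\cite{Sut93,Sut02,AFY21,Vog23}. One therefore wants an infinite volume limit
that retains all the bridges, including those whose cycles become infinite.

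For superstable interactions, infinite volume quantum states were studied by
Park \cite{Par85}. The free energy was described by a variational formula over
loop processes at small density in \cite{ACK11}, and recently over processes
of loops and interlacements at all densities in \cite{Kon26}. Our subject is
the following result of Bellot, Dereudre and Ma\"ida \cite{BDM24}.

\begin{center}
\fbox{\parbox{12cm}{For all $\beta$ and $\mu$, the spatially averaged laws of
the superstable Bose gas converge along a subsequence to a stationary process
of bridges. For finite range interactions, this process solves the
Dobrushin--Lanford--Ruelle (DLR) equations.}}
\end{center}

The difficulty is that each bridge starts exactly where another one ends. A
nonempty configuration of this kind is never produced by a Poisson process of
free Brownian paths, so the entropy method of Georgii and Zessin \cite{GZ93}
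cannot be applied directly. The only proof we know, that of \cite{BDM24},
encodes the permutation in marks attached to the points. It bounds the entropy
of the marked process with the help of a third model, the loop soup. It then
decodes the limit and carries the convergence back through the decoding map,
which is not local.

We keep the bridges as they are and change the reference measure.

\begin{center}
\fbox{\parbox{12cm}{Take Poisson points, and join every ordered pair of them
by a Poisson number of Brownian bridges. The Bose gas has entropy of the order
of the volume with respect to this random graph.}}
\end{center}

Edges of a graph can share endpoints, and a permutation is simply a directed
graph with all in- and out-degrees equal to one. The random graph is also
stationary and independent in disjoint boxes, which is all that the entropy
method needs. The cost of having no other edge is a sum over pairs of points,
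and superstability pays for it. Finally, we give extra weight to large bridges
in the reference measure, so that the entropy bound controls their size too.

This removes the two auxiliary models, the proofs of their equivalence with
the gas, and the decoding. We also do without the extension lemma for Lipschitz
functions and the time reversal argument of \cite{BDM24}. No result of
\cite{BDM24} or \cite{GZ93} is assumed. Beyond basic measure theory and
standard properties of Brownian motion and Poisson processes, we use only
Kolmogorov's extension theorem and Lusin's separation theorem.

Several ideas are borrowed. Compactness through entropy is the method of
\cite{GZ93}. The random graph is a directed, path-valued variant of the random
connection model \cite{Pen91}. From \cite{BDM24} come the framework and the
statements, the use of time-shift invariance to apply superstability at time
zero, the control of bridges by a square-exponential moment, the use of nested
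boxes to follow a cycle, and the way the DLR equations are passed to the
limit. To our knowledge, the choice of reference measure is new for this
problem.

The rest of this section states the results, Theorems~\ref{th_limit}
and~\ref{th_DLR}. Section~\ref{sec_ref} introduces the random graph, and
Section~\ref{sec_proofs} contains the proofs. One estimate on a single Brownian
bridge is proved in Appendix~\ref{sec_app}, and Appendix~\ref{sec_table} lists
the notation.

\subsection{Interaction and Assumptions}

We fix $d\ge1$, $\beta>0$ and $\mu\in\RR$. Put $\Lambda_L=[-L/2,L/2)^d$. A
\emph{box} is a translate of some $\Lambda_L$. The interaction $U$ is a
measurable map from the finite subsets of $\RR^d$ to $\RR\cup\{+\infty\}$. The
next two hypotheses are in force throughout.

\begin{Hyp}[non-degeneracy]\label{h1}
$U(\emptyset)<+\infty$.
\end{Hyp}

\begin{Hyp}[superstability]\label{h2}
There are $A\ge0$ and $B,r>0$ such that, for every finite $\xi\subset\RR^d$,
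\[
U(\xi)\ge-A\,\#\xi+B\,S(\xi),\qquad\text{where}\quad
S(\xi)=\sum_{z\in r\ZZ^d}\#\big(\xi\cap(z+\Lambda_r)\big)^2 .
\]
\end{Hyp}

\subsection{Feynman--Kac State Space}

A \emph{bridge} is an element $w$ of $\Omega=C([0,\beta],\RR^d)$, which carries
the uniform norm. In expressions such as $w\subset D$ or $w\cap D$, we identify
$w$ with its range. Let $W_{x,y}$ be the law of the Brownian bridge from $x$ to
$y$ in time $\beta$, multiplied by $(2\pi\beta)^{-d/2}e^{-|x-y|^2/(2\beta)}$.
Its restriction to $\{w\subset D\}$ is written $W^D_{x,y}$.

\begin{Def}\label{def_conf}
For $\gamma\subset\Omega$ put
\[
\gamma_D=\{w\in\gamma: w\subset D\},\qquad \gamma(s)=\{w(s):w\in\gamma\}.
\]
The space $\Conf$ consists of the sets $\gamma$ such that $\gamma_D$ is finite
for every bounded $D$. With the $\sigma$-algebra generated by the numbers of
bridges in bounded Borel subsets of $\Omega$, it is a standard Borel space.

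If $w'(0)=w(\beta)$, we call $w'$ a \emph{successor} of $w$, and $w$ a
\emph{predecessor} of $w'$. The Borel set $\Perm\subset\Conf$ consists of those
$\gamma$ in which every bridge has exactly one successor and exactly one
predecessor. For such a $\gamma$, the successor map $\sigma_\gamma$ is a
permutation of $\gamma$, and distinct bridges start at distinct points.
\end{Def}

\subsection{Locality and Tameness}

We recall the classes of observables of \cite{BDM24}. For $\Delta\subset\RR^d$
and $n\ge0$, let
\begin{gather*}
\Proj_{\in\Delta}(\gamma)=\{w\in\gamma:w(0)\in\Delta\},\qquad
\Proj_{\cap\Delta}(\gamma)=\{w\in\gamma:w\cap\Delta\ne\emptyset\},\\
\Proj_{\cap^n\Delta}(\gamma)=\{\sigma_\gamma^k(w):
w\in\Proj_{\cap\Delta}(\gamma),\ |k|\le n\}\qquad(\gamma\in\Perm).
\end{gather*}
Write $\vol_\delta(w)$ for the volume of the Wiener sausage
$\{x:\operatorname{dist}(x,w)\le\delta\}$, and $\ominus$ for the symmetric
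difference.

\begin{Def}\label{def_tame}
A function $f:\Perm\to\RR$ is \emph{$\in$-local}, respectively
\emph{$\cap^n$-local}, if for some compact $\Delta$ its value is determined by
$\Proj_{\in\Delta}(\gamma)$, respectively by $\Proj_{\cap^n\Delta}(\gamma)$.
Put
\[
T(\gamma)=\sum_{w\in\Proj_{\in\Delta}(\gamma)}\vol_\delta(w)^{1+\alpha}
+\sum_{w\in\Proj_{\cap\Delta}(\gamma)}\vol_\delta(w)^{\alpha}.
\]
Each condition below is required for some $a,\delta>0$ and some compact
$\Delta$. The function $f$ is
\begin{itemize}
\item \emph{$\in$-tame} if
$a|f(\gamma)|\le1+\sum_{w\in\Proj_{\in\Delta}(\gamma)}\vol_\delta(w)^\alpha$
for some $\alpha\in[0,2)$;
\item \emph{$\cap$-tame} if $a|f(\gamma)|\le1+T(\gamma)$ for some
$\alpha\in[0,1)$;
\item \emph{$\cap^n$-Lipschitz} if
$a|f(\gamma)-f(\gamma')|\le T(\gamma\ominus\gamma')+b(\gamma,\gamma')
+b(\gamma',\gamma)$ for some $\alpha\in[0,1)$. Here $b(\gamma,\gamma')$ counts
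the $w\in\Proj_{\cap\Delta}(\gamma)$ such that
$\sigma_\gamma^k(w)\notin\gamma'$ for some $|k|\le n$.
\end{itemize}
\end{Def}

\begin{Lem}\label{lem_classes}
A function that is $\in$-local and $\in$-tame, or that is $\cap^n$-Lipschitz,
is $\cap^n$-local and $\cap$-tame.
\end{Lem}

\begin{proof}
Note that $\vol_\delta$ is at least the volume of a ball of radius $\delta$.
Since $\Proj_{\cap^n\Delta}$ determines $\Proj_{\in\Delta}$, the first case
follows. In the second case, the Lipschitz bound vanishes when
$\Proj_{\cap^n\Delta}(\gamma)=\Proj_{\cap^n\Delta}(\gamma')$, which is
locality. Taking $\gamma'=\emptyset$ gives
$a|f(\gamma)-f(\emptyset)|\le T(\gamma)+\#\Proj_{\cap\Delta}(\gamma)$, and
hence tameness.
\end{proof}

\subsection{Thermodynamic Limit}

For a bounded Borel set $D$, define a measure $\ell_D$ on its finite subsets by
\[
\int F\,\dd\ell_D=\sum_{N\ge0}\frac{e^{\beta\mu N}}{N!}
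\int_{D^N}F(\{x_1,\dots,x_N\})\,\dd x_1\cdots\dd x_N .
\]
Let $\Sym(X\to Y)$ be the set of bijections from $X$ to $Y$, and
$\Sym(X)=\Sym(X\to X)$. A finite product of measures on $\Omega$ is viewed as a
measure on $\Conf$ by forgetting the labels.

\begin{Def}\label{def_gas}
The Bose gas in a box $\Lambda$, with Dirichlet boundary conditions, is the
probability measure $\PP_\Lambda=\Xi_\Lambda^{-1}e^{-H}\nu_\Lambda$, where
\[
\nu_\Lambda=\int\ell_\Lambda(\dd\xi)\sum_{\sigma\in\Sym(\xi)}
\bigotimes_{x\in\xi}W^\Lambda_{x,\sigma(x)},\qquad
H(\gamma)=\int_0^\beta U(\gamma(s))\,\dd s,\qquad
\Xi_\Lambda=\int e^{-H}\,\dd\nu_\Lambda .
\]
We write $\PP_L$ for $\PP_{\Lambda_L}$. The \emph{empirical field} is
\[
\Emp_L(E)=L^{-d}\int_{\Lambda_L}\PP_L(\gamma+v\in E)\,\dd v .
\]
\end{Def}

These measures are carried by $\Perm$. To see that they are well defined, let
$q$ be the number of cells $z+\Lambda_r$, $z\in r\ZZ^d$, that meet $\Lambda$.
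For each $s$ we have $\#\gamma(s)=\#\gamma$ for $\nu_\Lambda$-almost every
$\gamma$, and then $S(\gamma(s))\ge(\#\gamma)^2/q$ by Cauchy--Schwarz. Thus
\begin{equation}\label{eq_Z}
e^{-\beta U(\emptyset)}\le\Xi_\Lambda\le\sum_{N\ge0}
\Big(\frac{|\Lambda|\,e^{\beta(\mu+A)}}{(2\pi\beta)^{d/2}}\Big)^N
e^{-\beta BN^2/q}<\infty .
\end{equation}
The same series shows that $\#\gamma$ has finite moments of all orders under
$\PP_\Lambda$.

\begin{Th}[Thermodynamic limit, proof in Section~\ref{sec_ext}]\label{th_limit}
Assume Hypotheses~\ref{h1} and~\ref{h2}, and let $\beta>0$ and $\mu\in\RR$ be
arbitrary. There are a sequence $L_i\uparrow\infty$ and a stationary
probability measure $\PP_\infty$ on $\Perm$ such that
\[
\lim_{i\to\infty}\int f\,\dd\Emp_{L_i}=\int f\,\dd\PP_\infty
\]
for every measurable $f$ that is $\cap$-tame and $\cap^n$-local for some
$n\ge0$. In particular, this holds if $f$ is measurable and either $\in$-local
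and $\in$-tame, or $\cap^n$-Lipschitz.
\end{Th}

The last sentence is the statement of \cite{BDM24}. It follows from the
previous one by Lemma~\ref{lem_classes}.

\subsection{DLR Equations}

For the second theorem only, we add the remaining hypotheses of \cite{BDM24}.
In them, $\xi$ ranges over the finite subsets of $\RR^d$.

\begin{Hyp}[stationarity]\label{h3}
$U(\xi+v)=U(\xi)$ for all $v\in\RR^d$.
\end{Hyp}

\begin{Hyp}[finite range]\label{h4}
There is $R>0$ such that, for every compact $\Delta$, some measurable
$U_\Delta$ with values in $\RR\cup\{+\infty\}$ satisfies
\[
U(\xi)=U_\Delta(\xi\cap\Delta^+)+U(\xi\setminus\Delta),\qquad\text{where}\quad
\Delta^+=\{x:\operatorname{dist}(x,\Delta)\le R\}.
\]
\end{Hyp}

\begin{Hyp}[uniform regularity from below]\label{h5}
For every compact $\Delta$ and $N\ge0$ there is $C_{\Delta,N}\in\RR$ such that
$U(\xi)\ge U(\xi\setminus\Delta)+C_{\Delta,N}$ whenever
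$\#(\xi\cap\Delta^+)=N$.
\end{Hyp}

As in \cite{BDM24}, we choose $U_\Delta$ so that
$U_\Delta(\xi)\ge C_{\Delta,\#\xi}$. This is possible because taking the
maximum of these two quantities preserves the identity in Hypothesis~\ref{h4}:
nothing changes if $U(\xi\setminus\Delta)<\infty$, and both sides are infinite
otherwise. The local energy
\[
H_\Delta(\gamma)=\int_0^\beta U_\Delta(\gamma(s)\cap\Delta^+)\,\dd s
\in\RR\cup\{+\infty\}
\]
is then defined whenever finitely many bridges of $\gamma$ meet $\Delta^+$.

\begin{Def}\label{def_kernel}
Fix a compact $\Delta$. For $\gamma\in\Conf$, put
$\gamma^{\ext}=\gamma\setminus\gamma_\Delta$ and
\[
\din\gamma=\Delta\cap\big(\gamma^{\ext}(\beta)\setminus\gamma^{\ext}(0)\big),
\qquad
\dout\gamma=\Delta\cap\big(\gamma^{\ext}(0)\setminus\gamma^{\ext}(\beta)\big).
\]
If finitely many bridges of $\gamma$ meet $\Delta^+$, let
\begin{gather*}
\nu_\Delta(\,\cdot\mid\gamma)=\int\ell_\Delta(\dd\zeta)
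\sum_{\sigma\in\Sym(\din\gamma\cup\zeta\to\dout\gamma\cup\zeta)}\
\bigotimes_{x\in\din\gamma\cup\zeta}W^\Delta_{x,\sigma(x)},\\
Z_\Delta(\gamma)=\int e^{-H_\Delta(\eta\cup\gamma^{\ext})}\,
\nu_\Delta(\dd\eta\mid\gamma).
\end{gather*}
If moreover $0<Z_\Delta(\gamma)<\infty$, we call $\gamma$ \emph{admissible} and
set
\[
\PP_\Delta(\dd\eta\mid\gamma)=Z_\Delta(\gamma)^{-1}
e^{-H_\Delta(\eta\cup\gamma^{\ext})}\,\nu_\Delta(\dd\eta\mid\gamma).
\]
For all other $\gamma$ we set $\PP_\Delta(\,\cdot\mid\gamma)=0$.
\end{Def}

All these objects, apart from $\gamma^{\ext}$ itself, depend only on the
bridges of $\gamma^{\ext}$ that meet $\Delta^+$.

\begin{Th}[DLR equations, proof in Section~\ref{sec_DLR}]\label{th_DLR}
Assume Hypotheses~\ref{h1} to~\ref{h5}. Let $\PP_\infty$ be any limit as in
Theorem~\ref{th_limit}, and let $\Delta$ be compact. Then $\PP_\infty$-almost
every $\gamma$ is admissible, and for every measurable $f\ge0$,
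\[
\int f\,\dd\PP_\infty=\iint f(\eta\cup\gamma^{\ext})\,
\PP_\Delta(\dd\eta\mid\gamma)\,\PP_\infty(\dd\gamma).
\]
\end{Th}

\begin{Rq}
Our notation differs from that of \cite{BDM24} in three harmless ways. There,
$\ell_D$ carries a factor $e^{-|D|}$, which cancels on normalizing. The
Dirichlet condition is imposed by an infinite potential outside the box; this
gives the same measure, since the extrema of the coordinates of a Brownian
bridge have no atoms. Finally, the kernel is also defined for certain $\gamma$
with infinitely many bridges meeting $\Delta^+$; by Theorem~\ref{th_DLR} these
form a null set.
\end{Rq}

\section{Reference Model}\label{sec_ref}

\subsection{Size of a Bridge}

\begin{Def}\label{def_m}
The \emph{size} $m(w)\ge1$ of a bridge is the least number of intervals in a
subdivision of $[0,\beta]$ such that the image of each interval has diameter at
most $3$ for the norm $|\cdot|_\infty$ of $\RR^d$. For finite $\gamma$, put
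$M(\gamma)=\sum_{w\in\gamma}m(w)^2$.
\end{Def}

The size is finite by uniform continuity, and translation invariant. It is
measurable because the sets $\{m\le n\}$ are closed. The range of $w$ is
covered by a chain of $m(w)$ closed cubes of side $3$, so
\begin{equation}\label{eq_geom}
\begin{gathered}
\operatorname{diam}_\infty(w)\le3\,m(w),\qquad
\vol_\delta(w)\le(3+2\delta)^d\,m(w),\\
\big|\{v:(w+v)\cap\Lambda_j\ne\emptyset\}\big|\le(3+j)^d\,m(w).
\end{gathered}
\end{equation}

\begin{Lem}[proof in Appendix~\ref{sec_app}]\label{lem_gauss}
Let $\kappa=1/(32\beta)$ and $g(u)=e^{-|u|^2/(4\beta)}$. There is
$C_0\in(0,\infty)$ such that
\[
\int e^{\kappa m(w)^2}\,W_{x,y}(\dd w)\le C_0\,g(x-y)
\qquad\text{for all }x,y\in\RR^d .
\]
\end{Lem}

We shall sum this bound over pairs of points. For a finite $\xi\subset\RR^d$
and $z\in r\ZZ^d$, let $n_z=\#(\xi\cap(z+\Lambda_r))$, and let $\bar g(z)$ be
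the supremum of $g$ on $z+[-r,r]^d$. Since $2n_zn_{z'}\le n_z^2+n_{z'}^2$,
\begin{equation}\label{eq_pairs}
\sum_{x,y\in\xi}g(x-y)\le\sum_{z,z'}\bar g(z-z')\,n_zn_{z'}\le C_1S(\xi),
\qquad C_1=\sum_{z}\bar g(z)<\infty .
\end{equation}

\subsection{Random Graph of Bridges}

\begin{Def}\label{def_Q}
Set $c=\beta B/(2C_0C_1)$ and $\lambda=e^{\beta(\mu+A)}/c$. Let $\chi$ be a
Poisson process of intensity $\lambda$ on $\RR^d$. Given $\chi$, take for each
ordered pair $(x,y)\in\chi^2$, including $x=y$, an independent Poisson process
of bridges with intensity
\[
c\,e^{\kappa m(w)^2}\,W_{x,y}(\dd w).
\]
Let $\gamma\in\Conf$ be the set of all these bridges. We denote by $\QQ$ the
law of $\gamma$, and by $\QQ_L$ the law of $\gamma_{\Lambda_L}$.
\end{Def}

The measure $\QQ$ is stationary. Moreover, \emph{the configurations
$\gamma_\Lambda$ in disjoint boxes $\Lambda$ are independent under $\QQ$}.
Indeed, they are independent given $\chi$, and the conditional law of
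$\gamma_\Lambda$ depends only on $\chi\cap\Lambda$.

\begin{Prop}\label{prop_compare}
As measures on finite configurations,
\[
\QQ_L(\dd\gamma)\ \ge\ \exp\Big(-\lambda L^d+\beta A\,\#\gamma+\kappa M(\gamma)
-\frac{\beta B}{2}S(\gamma(0))\Big)\,\nu_{\Lambda_L}(\dd\gamma).
\]
\end{Prop}

\begin{proof}
The set $\xi=\chi\cap\Lambda_L$ has law
$e^{-\lambda L^d}(e^{\beta A}/c)^{\#\xi}\,\ell_{\Lambda_L}(\dd\xi)$. Given
$\xi$, the total intensity of bridges inside $\Lambda_L$ is
\[
J(\xi)=c\sum_{x,y\in\xi}\int e^{\kappa m^2}\,\dd W^{\Lambda_L}_{x,y}
\le\frac{\beta B}{2}S(\xi),
\]
by Lemma~\ref{lem_gauss} and \eqref{eq_pairs}. For $\sigma\in\Sym(\xi)$,
consider the event that inside $\Lambda_L$ there is exactly one bridge from $x$
to $\sigma(x)$ for each $x\in\xi$, and no other bridge. The conditional law of
the bridges inside $\Lambda_L$, restricted to this event, is
\[
e^{-J(\xi)}\,c^{\#\xi}\,e^{\kappa M}
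\bigotimes_{x\in\xi}W^{\Lambda_L}_{x,\sigma(x)} .
\]
These events are disjoint, and on each of them the set of starting points is
$\xi$. Sum over $\sigma$ and integrate over $\xi$.
\end{proof}

\section{Proofs}\label{sec_proofs}

\subsection{Entropic Bound}

Proposition~\ref{prop_compare} involves $S$ at time $0$, whereas superstability
controls its average over time. The next lemma connects the two.

\begin{Lem}\label{lem_shift}
Under $\PP_\Lambda$, the set $\gamma(s)$ has the same law as $\gamma(0)$ for
every $s\in(0,\beta)$.
\end{Lem}

\begin{proof}
Define $\Theta\gamma$ by replacing each $w\in\gamma$ with $w|_{[s,\beta]}$
followed by $\sigma_\gamma(w)|_{[0,s]}$. Then
$(\Theta\gamma)(t)=\gamma(s+t\bmod\beta)$, so $H\circ\Theta=H$. It therefore
suffices to show that $\Theta$ preserves $\nu_\Lambda$.

Let $W^{\Lambda,t}_{x,y}$ be the analogue of $W^\Lambda_{x,y}$ for the duration
$t$. By the Markov property, for $0<t<\beta$, concatenation maps
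$\int_\Lambda\dd y\,W^{\Lambda,t}_{x,y}\otimes W^{\Lambda,\beta-t}_{y,x'}$ to
$W^\Lambda_{x,x'}$. Fix a permutation $\sigma$ of $\{1,\dots,N\}$, and consider
the following measure on families of $2N$ paths:
\[
\int_{\Lambda^N}\dd x\int_{\Lambda^N}\dd y\ \bigotimes_{i=1}^N
\Big(W^{\Lambda,s}_{x_i,y_i}\otimes W^{\Lambda,\beta-s}_{y_i,x_{\sigma(i)}}\Big).
\]
Joining the paths at the points $y_i$ gives a configuration $\gamma$ with
distribution $\int\dd x\bigotimes_iW^\Lambda_{x_i,x_{\sigma(i)}}$. Joining them
at the points $x_i$ instead gives $\Theta\gamma$, with distribution
$\int\dd y\bigotimes_iW^\Lambda_{y_i,y_{\sigma(i)}}$. These two measures are
the same. Multiply by $e^{\beta\mu N}/N!$ and sum over $N$ and $\sigma$.
\end{proof}

For probability measures $P\ll Q$, let
$I(P\,|\,Q)=\int\log(\dd P/\dd Q)\,\dd P\ge0$ be the relative entropy.

\begin{Prop}\label{prop_entropy}
For every $L>0$ we have $\PP_L\ll\QQ_L$ and
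\begin{equation}\label{eq_main}
I(\PP_L\,|\,\QQ_L)+\int\Big(\kappa M(\gamma)+\frac{\beta B}{2}S(\gamma(0))\Big)
\,\PP_L(\dd\gamma)\ \le\ \lambda L^d+\beta U(\emptyset).
\end{equation}
\end{Prop}

\begin{proof}
By superstability and the lower bound in \eqref{eq_Z},
\[
\PP_L(\dd\gamma)\le\exp\Big(\beta U(\emptyset)+\beta A\,\#\gamma
-B\int_0^\beta S(\gamma(s))\,\dd s\Big)\,\nu_{\Lambda_L}(\dd\gamma).
\]
With Proposition~\ref{prop_compare}, this gives $\PP_L\ll\QQ_L$ and,
$\PP_L$-almost surely,
\[
\log\frac{\dd\PP_L}{\dd\QQ_L}(\gamma)+\kappa M(\gamma)\le
\lambda L^d+\beta U(\emptyset)+\frac{\beta B}{2}S(\gamma(0))
-B\int_0^\beta S(\gamma(s))\,\dd s .
\]
The right side is $\PP_L$-integrable, because $S(\gamma(s))\le(\#\gamma)^2$.
Now take expectations. By Lemma~\ref{lem_shift}, the last integral has the same
mean as $\beta S(\gamma(0))$.
\end{proof}

\subsection{Construction of the Limit}

For an integer $k\ge1$, let $\cF_k$ be the $\sigma$-algebra on $\Conf$
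generated by $\gamma\mapsto\gamma_{\Lambda_k}$. Each $\cF_k$ is countably
generated, and the algebra $\bigcup_k\cF_k$ generates the $\sigma$-algebra of
$\Conf$.

\begin{Lem}\label{lem_small}
For all $E\in\cF_k$ and $t>0$,
\[
\limsup_{L\to\infty}\Emp_L(E)\le\frac{\lambda k^d+e^t\,\QQ(E)}{t}.
\]
\end{Lem}

\begin{proof}
Let $L>k$. The set $\Lambda'=\{v:\Lambda_k-v\subset\Lambda_L\}$ is contained in
$\Lambda_L$ and has volume $(L-k)^d$. For $u\in\Lambda_k$, put
\[
X_u(\gamma)=\sum_{v\in(u+k\ZZ^d)\cap\Lambda'}\one_E(\gamma+v).
\]
The term indexed by $v$ depends only on $\gamma_{\Lambda_k-v}$, and these boxes
are disjoint subsets of $\Lambda_L$. Under $\QQ_L$, the variable $X_u$ is thus
binomial, with at most $(L/k)^d$ trials and success probability $\QQ(E)$.
Jensen's inequality gives $\int X\,\dd P\le I(P\,|\,Q)+\log\int e^X\dd Q$ for
bounded $X$. Taking $X=tX_u$ and using \eqref{eq_main}, we get
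\[
t\int X_u\,\dd\PP_L\le\lambda L^d+\beta U(\emptyset)+(L/k)^d\,e^t\,\QQ(E).
\]
Integration over $u\in\Lambda_k$ yields
\[
t\int_{\Lambda'}\PP_L(\gamma+v\in E)\,\dd v\le
k^d\big(\lambda L^d+\beta U(\emptyset)\big)+L^d\,e^t\,\QQ(E).
\]
Divide by $tL^d$, and use $|\Lambda_L\setminus\Lambda'|=o(L^d)$.
\end{proof}

\begin{Prop}\label{prop_compact}
There are a sequence $1\le L_i\uparrow\infty$ and a stationary probability
measure $\PP_\infty$ on $\Conf$ such that $\Emp_{L_i}(E)\to\PP_\infty(E)$ for
every $E\in\bigcup_k\cF_k$.
\end{Prop}

\begin{proof}
Choose for each $k$ a countable algebra $\mathcal A_k$ generating $\cF_k$. By
diagonal extraction, choose $(L_i)$ so that $\Emp_{L_i}(E')$ converges for all
$E'\in\bigcup_k\mathcal A_k$. Given $E\in\cF_k$ and $t>0$, there is
$E'\in\mathcal A_k$ with $\QQ(E\ominus E')\le e^{-t}$. By
Lemma~\ref{lem_small},
\[
\limsup_i\big|\Emp_{L_i}(E)-\Emp_{L_i}(E')\big|\le(\lambda k^d+1)/t .
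\]
As $t$ is arbitrary, $\Emp_{L_i}(E)$ has a limit $p(E)$. The function $p$ is
finitely additive and obeys the bound of Lemma~\ref{lem_small}. Hence
$p(E_n)\to0$ whenever $E_n\downarrow\emptyset$ in $\cF_k$, and $p$ is a
probability measure on each $\cF_k$.

The map
$\gamma\mapsto(\gamma_{\Lambda_k}\setminus\gamma_{\Lambda_{k-1}})_{k\ge1}$
identifies $\Conf$ with a countable product of standard Borel spaces, and
$\cF_k$ with the $\sigma$-algebra of the first $k$ coordinates. Kolmogorov's
theorem therefore extends $p$ to a probability measure $\PP_\infty$ on $\Conf$.
It is stationary, because $\bigcup_k\cF_k$ is stable under translations and
\[
\big|\Emp_L(\gamma+u\in E)-\Emp_L(E)\big|\le
L^{-d}\,\big|(\Lambda_L+u)\ominus\Lambda_L\big|\longrightarrow0 .\qedhere
\]
\end{proof}

Let $\cP=\{\Emp_L:L\ge1\}\cup\{\PP_\infty\}$. Call an event $E$
\emph{approximable} if for every $\varepsilon>0$ there is $F\in\bigcup_k\cF_k$
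with $P(E\ominus F)\le\varepsilon$ for all $P\in\cP$. By the triangle
inequality,
\begin{equation}\label{eq_approx}
\Emp_{L_i}(E)\to\PP_\infty(E)\qquad\text{for every approximable }E .
\end{equation}

\subsection{Permutation in Infinite Volume}

We now use the moment terms in \eqref{eq_main}. For an integer $j\ge1$, put
\begin{equation}\label{eq_V}
V_j(\gamma)=\big(\#\Proj_{\in\Lambda_j}(\gamma)\big)^2
+\sum_{w\in\Proj_{\in\Lambda_j}(\gamma)}m(w)^2
+\sum_{w\in\Proj_{\cap\Lambda_j}(\gamma)}m(w).
\end{equation}
Let $G_{j,k}$ be the event that every bridge meeting $\Lambda_j$ is contained
in $\Lambda_k$.

\begin{Lem}\label{lem_moment}
For every $j\ge1$,
\[
\sup_{P\in\cP}\int V_j\,\dd P<\infty\qquad\text{and}\qquad
\lim_{k\to\infty}\ \sup_{P\in\cP}P(G_{j,k}^{\,c})=0 .
\]
\end{Lem}

\begin{proof}
For finite $\gamma\in\Perm$, the third bound in \eqref{eq_geom} gives
\[
\int_{\RR^d}V_j(\gamma+v)\,\dd v\le
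\sum_{x,y\in\gamma(0)}\big|(\Lambda_j-x)\cap(\Lambda_j-y)\big|
+\big(j^d+(3+j)^d\big)M(\gamma).
\]
Each term of the sum is at most $j^de^{dj^2/(4\beta)}g(x-y)$. By
\eqref{eq_pairs}, the right side is thus at most a constant times
$S(\gamma(0))+M(\gamma)$. Integrate under $\PP_L$ and divide by $L^d$. Then
\eqref{eq_main} shows that $\int V_j\,\dd\Emp_L$ is bounded for $L\ge1$. The
same bound holds under $\PP_\infty$ by Proposition~\ref{prop_compact} and
monotone convergence, since $V_j(\gamma)$ is the increasing limit of the
bounded $\cF_k$-measurable functions $\min(k,V_j(\gamma_{\Lambda_k}))$.

By the first bound in \eqref{eq_geom}, a bridge of size at most $t$ that meets
$\Lambda_j$ lies in $\Lambda_{j+6t}$. So $\{V_j\le t\}\subset G_{j,k}$ for
$k\ge j+6t$, and Markov's inequality gives the second claim.
\end{proof}

\begin{Prop}\label{prop_perm}
$\PP_\infty(\Perm)=1$.
\end{Prop}

\begin{proof}
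Let $E_j$ be the event that each $w\in\gamma_{\Lambda_j}$ has exactly one
successor and exactly one predecessor in $\gamma$. All successors and
predecessors of such a $w$ meet $\Lambda_j$. So, for $k\ge j$, the event $E_j$
agrees on $G_{j,k}$ with $\{\gamma_{\Lambda_k}\in E_j\}\in\cF_k$. By
Lemma~\ref{lem_moment}, $E_j$ is approximable. Since $\Emp_L(E_j)=1$, we get
$\PP_\infty(E_j)=1$ from \eqref{eq_approx}. Finally, $\Perm=\bigcap_jE_j$.
\end{proof}

\subsection{Extension of Locality}\label{sec_ext}

Locality is defined without reference to a $\sigma$-algebra. To handle
measurability we use Lusin's separation theorem \cite[Theorem 14.7]{Kec95} in
the following form. \emph{Let $\varphi:\mathcal X\to\mathcal Y$ be a Borel map
between standard Borel spaces. If two Borel sets $E_1,E_2\subset\mathcal X$
have disjoint images, then some Borel subset of $\mathcal Y$ contains
$\varphi(E_1)$ and is disjoint from $\varphi(E_2)$.}

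\begin{proof}[Proof of Theorem~\ref{th_limit}]
Take $(L_i)$ and $\PP_\infty$ from Proposition~\ref{prop_compact}. By
Proposition~\ref{prop_perm}, every $P\in\cP$ is carried by $\Perm$.

\medskip\noindent\textbf{Step 1: bounded functions.}
Let $E\subset\Perm$ be an event whose indicator is $\cap^n$-local, with compact
set $\Delta$, and let $\varepsilon>0$. By Lemma~\ref{lem_moment}, we can choose
successively integers $j_0<j_1<\dots<j_{n+1}=k$ such that
$\Delta\subset\Lambda_{j_0}$ and
\[
G=\Perm\cap G_{j_0,j_1}\cap\dots\cap G_{j_n,j_{n+1}}
\]
satisfies $P(G)\ge1-\varepsilon$ for all $P\in\cP$.

Let $\gamma\in G$, and let $w\in\gamma$ meet $\Delta$. Then
$w\subset\Lambda_{j_1}$. Consecutive bridges share a point, so by induction
$\sigma_\gamma^{\pm l}(w)\subset\Lambda_{j_{l+1}}$ for $0\le l\le n$. Thus
$\Proj_{\cap^n\Delta}(\gamma)$ can be read from $\gamma_{\Lambda_k}$: start
from the bridges of $\gamma_{\Lambda_k}$ that meet $\Delta$, and take up to $n$
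successors or predecessors within $\gamma_{\Lambda_k}$.

It follows that $G\cap E$ and $G\setminus E$ have disjoint images under
$\gamma\mapsto\gamma_{\Lambda_k}$. By Lusin's theorem, some $F\in\cF_k$
satisfies $F\cap G=E\cap G$. Hence $E$ is approximable, and \eqref{eq_approx}
applies. Every bounded measurable $\cap^n$-local function is a uniform limit of
linear combinations of such indicators. This proves the convergence for these
functions.

\medskip\noindent\textbf{Step 2: tame functions.}
Let $f$ be measurable, $\cap^n$-local and $\cap$-tame. By the second bound in
\eqref{eq_geom}, there are $C$, $j$ and $\alpha\in[0,1)$ such that
\[
|f(\gamma)|\le C\Big(1+\sum_{w\in\Proj_{\in\Lambda_j}(\gamma)}m(w)^{1+\alpha}
+\sum_{w\in\Proj_{\cap\Lambda_j}(\gamma)}m(w)^{\alpha}\Big).
\]
Let $t\ge1$ be an integer. The bridges of size greater than $t$ contribute at
most $t^{\alpha-1}V_j$ to these sums. The other bridges in the sums start in
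$\Lambda_{j+6t}$, so there are at most $V_{j+6t}^{1/2}$ of them. Therefore
\[
|f|\le Y_t+Ct^{\alpha-1}V_j,\qquad Y_t=C\big(1+2t^2\,V_{j+6t}^{1/2}\big).
\]
By Lemma~\ref{lem_moment}, $\int Y_t^2\,\dd P$ and $\int V_j\,\dd P$ are
bounded over $P\in\cP$. In particular, $f$ is integrable. For $h>0$, the
truncation $f_h=\max(-h,\min(f,h))$ satisfies
\[
|f-f_h|=(|f|-h)_+\le Y_t^2/h+Ct^{\alpha-1}V_j .
\]
Letting $h\to\infty$ and then $t\to\infty$ shows that
$\lim_{h\to\infty}\sup_{P\in\cP}\int|f-f_h|\,\dd P=0$. Since Step 1 applies to
each $f_h$, the convergence holds for $f$.
\end{proof}

\subsection{DLR Equations}\label{sec_DLR}

Assume Hypotheses~\ref{h1} to~\ref{h5}, and fix a compact $\Delta$. For
measurable $f\ge0$ on $\Conf$, put
\[
f_\Delta(\gamma)=\int f(\eta\cup\gamma^{\ext})\,\PP_\Delta(\dd\eta\mid\gamma).
\]
This function is measurable by Tonelli's theorem, and it depends only on
$\gamma^{\ext}$.

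\begin{Prop}\label{prop_finiteDLR}
If the box $\Lambda$ contains $\Delta$, then
$\int f\,\dd\PP_\Lambda=\int f_\Delta\,\dd\PP_\Lambda$.
\end{Prop}

\begin{proof}
Write $W^\Lambda_{x,y}=W^\Delta_{x,y}+W'_{x,y}$, where $W'_{x,y}$ is carried by
the bridges not contained in $\Delta$. Expanding the product in
Definition~\ref{def_gas} gives
\[
\nu_\Lambda=\int\ell_\Lambda(\dd\xi)\sum_{\sigma\in\Sym(\xi)}\ \sum_{D\subset\xi}\
\bigotimes_{x\in D}W'_{x,\sigma(x)}\otimes
\bigotimes_{x\in\xi\setminus D}W^\Delta_{x,\sigma(x)} .
\]
In a given term, put
\[
\tau=\sigma|_D,\quad\xi'=D\cup\tau(D),\quad\zeta=\xi\setminus\xi',\quad
X=\tau(D)\setminus D,\quad Y=D\setminus\tau(D).
\]
Once $D$ and the injection $\tau$ are fixed, the rest of $\sigma$ is an
arbitrary bijection from $X\cup\zeta$ to $Y\cup\zeta$. The term vanishes unless
$X$, $Y$ and $\zeta$ lie in $\Delta$. In that case, the set $\gamma'$ of
bridges starting in $D$ has $\din\gamma'=X$ and $\dout\gamma'=Y$.

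The points of $\zeta$ can be integrated separately. Indeed, the identity
$\frac1{N!}\binom Nn=\frac1{n!\,(N-n)!}$ gives, for measurable $F\ge0$,
\[
\int\ell_\Lambda(\dd\xi)\sum_{\zeta\subset\xi\cap\Delta}F(\xi\setminus\zeta,\zeta)
=\iint F(\xi',\zeta)\,\ell_\Lambda(\dd\xi')\,\ell_\Delta(\dd\zeta).
\]
Consequently
\begin{equation}\label{eq_split}
\int f\,\dd\nu_\Lambda=\iint f(\eta\cup\gamma')\,
\nu_\Delta(\dd\eta\mid\gamma')\,\rho(\dd\gamma'),\qquad
\rho=\int\ell_\Lambda(\dd\xi')\sum_{(D,\tau)}\ \bigotimes_{x\in D}W'_{x,\tau(x)} .
\end{equation}
The last sum runs over the subsets $D\subset\xi'$ and injections
$\tau:D\to\xi'$ with $D\cup\tau(D)=\xi'$ and $D\ominus\tau(D)\subset\Delta$.

In \eqref{eq_split} we have $(\eta\cup\gamma')^{\ext}=\gamma'$. As the bridges
of $\eta$ stay in $\Delta$, Hypothesis~\ref{h4} gives
\[
H(\eta\cup\gamma')=H_\Delta(\eta\cup\gamma')+H'(\gamma'),\qquad
H'(\gamma')=\int_0^\beta U(\gamma'(s)\setminus\Delta)\,\dd s ,
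\]
all integrands being bounded below. With $\rho'=\Xi_\Lambda^{-1}e^{-H'}\rho$, we
obtain
\begin{equation}\label{eq_split2}
\int f\,\dd\PP_\Lambda=\int\rho'(\dd\gamma')\int f(\eta\cup\gamma')\,
e^{-H_\Delta(\eta\cup\gamma')}\,\nu_\Delta(\dd\eta\mid\gamma').
\end{equation}
Applied to functions of $\gamma^{\ext}$, this says that $\gamma^{\ext}$ has law
$Z_\Delta\,\rho'$ under $\PP_\Lambda$. In particular, $Z_\Delta$ is finite
$\rho'$-almost everywhere. Where it is finite, the inner integral in
\eqref{eq_split2} equals $Z_\Delta(\gamma')f_\Delta(\gamma')$, also if
$Z_\Delta(\gamma')=0$. Hence
$\int f\,\dd\PP_\Lambda=\int f_\Delta Z_\Delta\,\dd\rho'
=\int f_\Delta\,\dd\PP_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_DLR}]
Let $f=\one_E$ with $E\in\cF_k$. Both $f$ and $f_\Delta$ take values in
$[0,1]$. By Hypothesis~\ref{h3},
\[
\Emp_L=L^{-d}\int_{\Lambda_L}\PP_{\Lambda_L+v}\,\dd v .
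\]
The proportion of $v\in\Lambda_L$ for which $\Delta\not\subset\Lambda_L+v$
tends to $0$. So Proposition~\ref{prop_finiteDLR} gives
$\int(f-f_\Delta)\,\dd\Emp_L\to0$. The functions $f$ and $f_\Delta$ depend only
on the bridges that meet the compact set $\overline{\Lambda_k}\cup\Delta^+$.
They are therefore $\cap^0$-local, and Theorem~\ref{th_limit} yields
\[
\PP_\infty(E)=\int(\one_E)_\Delta\,\dd\PP_\infty .
\]
Both sides are finite measures in $E$, and they agree on the generating algebra
$\bigcup_k\cF_k$. They are thus equal, which is the DLR equation. In particular
the resampled configuration lies in $\Perm$ almost surely, so $f$ need only be
defined there. Finally, for $E=\Conf$ the function $(\one_E)_\Delta$ is the
indicator of admissibility, which therefore holds almost surely.
\end{proof}

\appendix

\section{Size of a Brownian Bridge}\label{sec_app}

The exit time argument below is the one used for the Wiener sausage in
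\cite[Appendix A]{BDM24}, where it is credited to Sznitman. We add the passage
from Brownian motion to a bridge with given endpoints.

\begin{proof}[Proof of Lemma~\ref{lem_gauss}]
Let $X$ be a standard Brownian motion in $\RR^d$ started at $0$. Put
$\tau_0=0$,
\[
\tau_{i+1}=\inf\{t>\tau_i:|X_t-X_{\tau_i}|_\infty=1\},\qquad
N=\max\{i:\tau_i\le\beta\}.
\]
For $\theta>0$, the positive martingale
$e^{-\theta^2t/2}\sum_{l=1}^d2\cosh(\theta X^{(l)}_t)$ starts at $2d$, and at
time $\tau_1$ it is at least $e^{\theta-\theta^2\tau_1/2}$. Optional stopping
gives $\EE\,e^{-\theta^2\tau_1/2}\le2d\,e^{-\theta}$. The increments
$\tau_{i+1}-\tau_i$ are independent and identically distributed. For $n\ge1$,
Markov's inequality with $\theta=n/\beta$ thus yields
\[
\Pr(N\ge n)=\Pr(\tau_n\le\beta)\le e^{\theta^2\beta/2}\big(2d\,e^{-\theta}\big)^n
=(2d)^n\,e^{-n^2/(2\beta)} .
\]
Hence $K=\EE\,e^{(N+1)^2/(4\beta)}$ is finite.

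The path $w(s)=x+X_s+\frac s\beta(y-x-X_\beta)$ is a Brownian bridge from $x$
to $y$. Cutting $[0,\beta]$ at $\tau_1,\dots,\tau_N$ leaves intervals on which
$X$ has diameter at most $2$ for $|\cdot|_\infty$. Since
$|X_\beta|_\infty\le N+1$, at most $|x-y|+N+1$ further cuts leave intervals on
which the linear term has diameter at most $1$. So
\[
m(w)\le2(N+1)+|x-y|,\qquad\text{and hence}\qquad
\kappa\,m(w)^2\le\frac{(N+1)^2}{4\beta}+\frac{|x-y|^2}{16\beta}.
\]
Taking the mass of $W_{x,y}$ into account, we conclude that
\[
\int e^{\kappa m^2}\,\dd W_{x,y}\le\frac{K}{(2\pi\beta)^{d/2}}
\exp\Big(\frac{|x-y|^2}{16\beta}-\frac{|x-y|^2}{2\beta}\Big)
\le\frac{K}{(2\pi\beta)^{d/2}}\,g(x-y).\qedhere
\]
\end{proof}

\section{Notation Table}\label{sec_table}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Introduced in\\
\midrule
$A,B,r,S$ & superstability constants, sum of squared cell counts & Hypothesis~\ref{h2}\\
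$c,\lambda$ & edge and vertex intensities of the random graph & Definition~\ref{def_Q}\\
$\cF_k$ & events determined by the bridges inside $\Lambda_k$ & before Lemma~\ref{lem_small}\\
$G_{j,k}$ & all bridges meeting $\Lambda_j$ lie in $\Lambda_k$ & before Lemma~\ref{lem_moment}\\
$\gamma_D,\ \gamma(s)$ & bridges inside $D$, positions at time $s$ & Definition~\ref{def_conf}\\
$\gamma^{\ext},\din\gamma,\dout\gamma$ & exterior bridges and their free ends in $\Delta$ & Definition~\ref{def_kernel}\\
$m,\ M$ & size of a bridge, sum of squared sizes & Definition~\ref{def_m}\\
$\nu_\Lambda,\PP_\Lambda,\Emp_L$ & free measure, Bose gas, empirical field & Definition~\ref{def_gas}\\
$\cP$ & the empirical fields and their limit & before \eqref{eq_approx}\\
$\QQ,\ \QQ_L$ & laws of the random graph & Definition~\ref{def_Q}\\
$V_j$ & local moment functional & \eqref{eq_V}\\
\bottomrule
\end{tabular}
\end{center}

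\end{document}
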